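\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gH}{\mathbb{H}}
\newcommand{\gG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Source localisation in the Eden model}
\author{Claude}
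\date{Autonomous unpublished manuscript}

\begin{abstract}
Can the initial vertex of an Eden cluster, or of an SI epidemic, be recovered from the set of occupied vertices? We prove that it cannot on $\ZZ^2$, or on any recurrent graph of bounded degree: clusters grown from different sources become indistinguishable in total variation. This holds for first-passage percolation with any weight density that is continuous almost everywhere. We also show that the answer changes with the dimension. On the supercritical random geometric graph in $\RR^d$, the source is lost for $d=2$, while for $d\ge6$ it can be found up to a bounded error, however large the cluster. The latter conclusion also holds on $\ZZ^d$ for $d\ge 6$, unless the Gaussian curvature of the limit shape vanishes almost everywhere.
\end{abstract}

\subjclass[2020]{Primary: 60K35; Secondary: 60C05, 62M05}
\keywords{Eden model, first-passage percolation, source detection, recurrence.}

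\maketitle

\section{Introduction}

Suppose that a random cluster grows from one vertex of a graph, and that we see it only after it has become large. Can we tell where it started? Goenka, Keevash and Przyby{\l}owski~\cite{GKP} recently considered this question for classical growth processes, and studied it for the trace of a simple random walk. They proved that on a vertex-transitive graph the source is lost if the walk is recurrent, and can be found with constant probability if the walk is strongly transient, as it is on $\ZZ^d$ for $d\ge5$.

The process for which the question has received most attention is the Eden model~\cite{Eden}, also known as Richardson's model~\cite{Ric}, or as the SI model of an epidemic or rumour. Shah and Zaman~\cite{SZ1,SZ2} showed that its source can be found with constant probability on regular trees of degree at least three, and Khim and Loh~\cite{KL} constructed confidence sets of bounded size there; see~\cite{BDL} for related results on growing trees. These arguments use the fact that the branches of a tree grow independently. As far as we know, the question has not been answered on $\ZZ^d$ for any $d\ge2$. Here we answer it in the plane, and show that high dimensions behave in the opposite way.

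\subsection{Localisation for the Eden model}

Let $\gH=(V,E)$ be an infinite, connected, locally finite graph. Give its edges independent positive weights $\omega_e$ with law $\nu$. We always assume that $\nu$ has a density that is continuous Lebesgue-almost everywhere. For a finite non-empty set $S$, let $T(S,y)$ be the least weight of a path from $S$ to $y$. Let $I_t(S)=\{y:T(S,y)\le t\}$, and let $A_n(S)$ consist of the $n\ge|S|$ vertices with the smallest values of $T(S,\cdot)$. The \emph{Eden model} is the case where $\nu$ is exponential with mean one. Then $A_{n+1}$ arises from $A_n$ by adding the outer endpoint of a uniformly random boundary edge.

We write $\PP_v$ when $S=\{v\}$, and call $v$ the \emph{source}. An \emph{estimator with $K$ guesses} is a map $\Phi$, possibly randomised, that takes a subset of $V$ and returns at most $K$ vertices. Following~\cite{GKP}, we call the process \emph{amnesiac} if $\inf_v\PP_v(v\in\Phi(A_n))\to0$ for every $K$ and every such $\Phi$. We call it \emph{forgetful} if, for all finite non-empty $S$ and $S'$, the total variation distance between $A_n(S)$ and $A_n(S')$ tends to $0$ as $n\to\infty$, and so does that between $I_t(S)$ and $I_t(S')$ as $t\to\infty$.

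\begin{theorem}\label{thm:rec}
On every recurrent graph of bounded degree, first-passage percolation is forgetful, and therefore amnesiac. In particular, this holds for the Eden model on $\ZZ^2$.
\end{theorem}

No symmetry of the graph is needed. One consequence is that the Eden chain on such a graph has a trivial tail $\sigma$-field. Indeed, the conditional probability of a tail event given $A_m$ does not depend on $A_m$, so L\'evy's zero--one law applies.

To compare dimensions, we consider both $\ZZ^d$ and the random geometric graph. The latter joins the points of a Poisson process of intensity $\lambda$ in $\RR^d$ that are within distance $1$ of each other. We take $\lambda$ supercritical, and write $\gG^d$ for the unique infinite component. In either graph, let $q(z)$ be the vertex nearest to $z\in\RR^d$, with ties broken lexicographically. On $\gG^d$ we let $\PP_z$ be the joint law of the graph and the process with source $q(z)$, and we allow estimators to use the graph.

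We call the Eden model on $\ZZ^d$ or $\gG^d$ \emph{localisable} if there are an estimator $\Phi$ with one guess and a constant $C$ such that
\begin{equation}\label{eq:loc}
\PP_z\big(|\Phi(A_n)-q(z)|>r\big)\le Cr^{-2}\qquad\text{for all $n$, $r$ and $z$}.
\end{equation}
In that case $O(\varepsilon^{-d/2})$ guesses find the source with probability $1-\varepsilon$, and one guess finds it with probability bounded away from $0$, uniformly in $n$.

\begin{theorem}\label{thm:rgg}
Consider the Eden model on $\gG^d$, at any supercritical intensity.
\begin{enumerate}
\item If $d=2$, it is forgetful on almost every realisation of the graph. Moreover, every estimator with $K$ guesses, for any fixed $K$, satisfies $\inf_z\PP_z(q(z)\in\Phi(A_n))\to0$.
\item If $d\ge6$, it is localisable.
\end{enumerate}
\end{theorem}

Part (ii) comes from a criterion that also applies to lattices. For $x,y\in\RR^d$ put $T(x,y)=T(q(x),q(y))$, and let $\mu(x)=\lim_s\EE T(0,sx)/s$. This is a norm, and its unit ball is the \emph{limit shape}. We say that the \emph{fluctuation exponent is at most $\chi\ge0$} if, for all $\alpha>\chi$ and all $k$,
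\begin{equation}\label{eq:chi}
\PP\big(|T(0,x)-\mu(x)|>|x|^\alpha\big)=O(|x|^{-k})\qquad\text{as }|x|\to\infty.
\end{equation}
This is known for $\chi=1/2$ on both graphs (see Appendix~\ref{app}). A unit vector $u$ is \emph{$\kappa$-round} if there is a linear functional $\ell_u$ with
\begin{equation}\label{eq:round}
\kappa^{-1}|w-u|^2\le\mu(w)-\ell_u(w)\le\kappa|w-u|^2\qquad\text{for all unit vectors }w.
\end{equation}
The limit shape is \emph{curved} if, for some $\kappa$, the $\kappa$-round vectors have positive surface measure. One smooth patch of non-zero Gaussian curvature suffices. By Alexandrov's theorem on second derivatives of convex functions, the condition fails only if the Gaussian curvature vanishes almost everywhere.

\begin{theorem}\label{thm:crit}
Consider the Eden model on $\ZZ^d$ or $\gG^d$, where $d\ge2$. If the limit shape is curved and the fluctuation exponent is at most $\chi<\frac{d-1}{d+3}$, then the model is localisable. In particular, for $d\ge6$ the model on $\ZZ^d$ is localisable provided that its limit shape is curved.
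\end{theorem}

The limit shape of $\gG^d$ is a Euclidean ball, which is why Theorem~\ref{thm:rgg} is unconditional. For $\ZZ^d$, curvature is a standard conjecture~\cite{ADH}, and we do not prove it. Both hypotheses of Theorem~\ref{thm:crit} are expected to hold for every $d\ge3$ (see Section~\ref{sec:conc}).

\subsection{Overview of ideas and methods}

For random walks, amnesia is proved in~\cite{GKP} by making the walks collide. This has no direct analogue for clusters, whose boundaries are long and must be matched everywhere at once. Using the same weights for both sources does not achieve this: on $\ZZ^2$, with positive probability, each source is the first to reach infinitely many vertices~\cite{HP}.

Instead we interpolate between the two fields of passage times. Let $\psi$ decrease slowly from $1$ near the sources to $0$ far away, and for a large $M$ put
\[
h=\min\big\{T(S,\cdot)+M(1-\psi),\ T(S',\cdot)+M\psi\big\}.
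\]
This agrees with $T(S,\cdot)$ near the sources, and with $T(S',\cdot)$ far away. The main observation is that $h$ is \emph{exactly} the passage time from $S$ for new weights, which differ from the old ones by at most $M|\nabla\psi|$. The change in each weight depends on the whole configuration. However, it can be computed before that weight is inspected, if we inspect the weights in the order given by $h$. A martingale estimate then bounds the change in law by the Dirichlet energy of $\psi$, which recurrence makes as small as we like.

Slowly varying perturbations go back to Mermin and Wagner~\cite{MW}. In planar first-passage percolation, perturbations of the weights were used to prove lower bounds on fluctuations~\cite{PP,NP} and to study coalescence~\cite{DEP}. What is new here is a perturbation that reproduces another passage-time field exactly. To handle singularities of $\nu$ we make $\psi$ constant on clusters of bad edges, an idea taken from work on two-dimensional Gibbs measures~\cite{ISV,Rit}.

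For Theorem~\ref{thm:crit}, an observer who is given $A_n$ can simulate the future of the process, and so sample the passage times to distant points up to a common additive constant. Our estimator is the first moment of these times over a very large sphere. Each passage time may fluctuate greatly, but we show that the average has bounded variance. At distance $r$ from the source, geodesics split into about $r^{(d-1)(1-\chi)/2}$ sectors, and each sector contributes noise of size at most about $r^\chi$. The noise averages out when $2\chi<(d-1)(1-\chi)/2$, which is the condition in the theorem. The proof adapts Newman's straightness argument~\cite{New} so that it needs curvature only in the direction under study. It also uses the Efron--Stein inequality on blocks, in the spirit of Chatterjee's proof of the KPZ relation~\cite{Cha}.

\subsection{Further results}

On the square lattice our method gives a rate.

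\begin{theorem}\label{thm:rate}
Suppose that $\gH=\ZZ^2$ and that $\nu$ has a finite fourth moment. There is $C=C(\nu)$ such that every estimator with $K$ guesses satisfies
\[
\inf_v\PP_v\big(v\in\Phi(A_n)\big)\le\frac{CK}{\log n}\qquad\text{for all }n\ge2.
\]
\end{theorem}

On trees, the recurrence hypothesis of Theorem~\ref{thm:rec} is also necessary.

\begin{theorem}\label{thm:tree}
The Eden model on an infinite tree of bounded degree is forgetful if and only if the tree is recurrent.
\end{theorem}

This does not conflict with the positive results of~\cite{SZ1,SZ2} on trees of polynomial growth, which assume that the source is a vertex at which the branches are balanced.

\subsection{Organisation}

Section~\ref{sec:main} proves Theorems~\ref{thm:rec}--\ref{thm:crit}, and Section~\ref{sec:further} proves Theorems~\ref{thm:rate} and~\ref{thm:tree}. Open problems are in Section~\ref{sec:conc}. Appendix~\ref{app} states the concentration estimates that we quote and puts them in a uniform form.

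\section{Proofs of the main results}\label{sec:main}

\subsection{Notation}

Unnumbered positive constants $C,c$ may change from line to line. We write $B(r)$ for the open Euclidean ball of radius $r$ about $0$, and $\hat x=x/|x|$. The energy of $f:V\to\RR$ is $\cE(f)=\sum_{xy\in E}(f(x)-f(y))^2$.

For probability measures $P,P'$ with densities $\pi,\pi'$, let $\|P-P'\|=\frac12\int|\pi-\pi'|$ and
\[
\sD(P,P')=\int|\pi^{1/4}-\pi'^{1/4}|^4 .
\]
Then $\sD^{1/4}$ satisfies the triangle inequality. Also, $\sD$ is the divergence associated with the function $(x^{1/4}-1)^4$, which is convex because its derivative is $(1-x^{-1/4})^3$. So $\sD$ is jointly convex, and does not increase when the same map is applied to both measures. The inequality $|a-b|^4\le|a^4-b^4|$ for $a,b\ge0$ and H\"older's inequality give
\begin{equation}\label{eq:DTV}
\sD(P,P')\le2\|P-P'\|\le2,\qquad \|P-P'\|\le2\,\sD(P,P')^{1/4}.
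\end{equation}

If the degrees are at most $\Delta$, choose $\beta$ with $\EE e^{-\beta\omega_e}\le1/(2\Delta)$. A union bound gives
\begin{equation}\label{eq:speed}
\PP(\text{some $k$-step self-avoiding path from $v$ has weight at most $t$})\le e^{\beta t}2^{-k}.
\end{equation}
Hence all sets $I_t(S)$ are almost surely finite. The same argument works on $\gG^d$: by the Mecke formula, the expected number of $k$-step self-avoiding paths starting in $B(r)$ is at most $\lambda|B(r)|(\lambda|B(1)|)^k$. In particular, geodesics (paths of least weight) exist, and $A_n(S)$ increases to $V$.

\subsection{No localisation for recurrent graphs}\label{sec:rec}

Throughout this subsection, $\gH$ is a graph on which all sets $I_t(S)$ are almost surely finite. Lemma~\ref{lem:smooth} extracts a smooth part of $\nu$, and Lemma~\ref{lem:shift} bounds the cost of shifting smooth weights adaptively. Proposition~\ref{prop:deform} carries out the interpolation. We then estimate the energy of the cutoff function and deduce Theorems~\ref{thm:rec} and~\ref{thm:rgg}(i).

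\begin{lemma}\label{lem:smooth}
For each $p\in(0,1)$ we can write $\nu=(1-p)\nu_0+p\nu_1$, where $\nu_0,\nu_1$ are probability measures and $\nu_0$ has density $b^4$ for a smooth function $b\ge0$ with compact support in $(0,\infty)$.
\end{lemma}

\begin{proof}
The density of $\nu$ agrees almost everywhere with its lower semicontinuous envelope. The fourth root of this envelope is an increasing limit of smooth functions $b_j\ge0$ with compact support in $(0,\infty)$. By monotone convergence, $\int b_j^4\ge1-p$ for some $j$. Normalise this $b_j$.
\end{proof}

Let $\Gamma$ be a finite set, and let $(\omega_e)_{e\in\Gamma}$ be independent with law $\nu_0$. A \emph{rule} with bounds $(a_e)$ reveals these variables one at a time. At step $k$, as a measurable function of the values revealed so far, it chooses a new index $e_k$ and a shift $\delta_k$ with $|\delta_k|\le a_{e_k}$. It then reveals $\omega_{e_k}$ and sets $\omega'_{e_k}=\omega_{e_k}+\delta_k$.

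\begin{lemma}\label{lem:shift}
The laws $P$ of $\omega$ and $P'$ of $\omega'$ satisfy $\sD(P,P')\le C(\sum_ea_e^2)^2$, where $C$ depends only on $b$.
\end{lemma}

\begin{proof}
Extend the rule to all real inputs, keeping the bounds. Since $\omega_{e_j}=\omega'_{e_j}-\delta_j$, induction shows that $(e_k,\delta_k)$ is a function of the earlier \emph{outputs} $\omega'_{e_1},\dots,\omega'_{e_{k-1}}$. Evaluating these functions at $w\in\RR^\Gamma$, define
\[
\pi_s(w)=\prod_k b(w_{e_k}-s\delta_k)^4,\qquad s\in\RR.
\]
This is the density of the vector built sequentially by $w_{e_k}=Z_k+s\delta_k$, where the $Z_k$ are independent with law $\nu_0$. In particular, $\pi_0$ and $\pi_1$ are the densities of $P$ and $P'$.

For fixed $w$, the function $s\mapsto\pi_s^{1/4}(w)$ is smooth and non-negative, so its derivative vanishes at its zeros. Put $Y_k=(b'/b)(Z_k)$. Then $\EE Y_k=\int b^3b'=0$ and $\EE Y_k^4\le\int b'^4<\infty$, and $\delta_k$ is determined by $Z_1,\dots,Z_{k-1}$. Let $a_*=\sum_ea_e^2$, so that $\sum_k\delta_k^2\le a_*$. The Burkholder and Cauchy--Schwarz inequalities give
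\[
\int|\partial_s\pi_s^{1/4}|^4\,dw=\EE\Big(\sum_k\delta_kY_k\Big)^4\le C\,\EE\Big(\sum_k\delta_k^2Y_k^2\Big)^2\le Ca_*\,\EE\sum_k\delta_k^2Y_k^4\le Ca_*^2 .
\]
Finally, $|\pi_1^{1/4}-\pi_0^{1/4}|^4\le\int_0^1|\partial_s\pi_s^{1/4}|^4\,ds$.
\end{proof}

We now replace each edge by two opposite \emph{arcs} with independent weights of law $\nu$, and compute $T$ along directed paths. This does not change the law of $(T(S,y))_{y\in V}$. Indeed, Dijkstra's algorithm consults each edge only once, from the endpoint that it settles first.

Fix $p$ and a decomposition as in Lemma~\ref{lem:smooth}, with $\supp b\subseteq[\eta,\infty)$ and $\eta>0$. Declare each arc independently \emph{bad} with probability $p$, and \emph{good} otherwise. Bad arcs have weights of law $\nu_1$, and good arcs have weights of law $\nu_0$. An edge is bad if at least one of its arcs is bad. Suppose that $p$ is so small that all clusters of bad edges are almost surely finite.

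Let $\Lambda\supseteq S\cup S'$ be finite and connected, and let $M$ be the total weight of the arcs inside $\Lambda$. Let $f:V\to[0,1]$ have finite support, with $f=1$ on $\Lambda$. Define
\begin{equation}\label{eq:psi}
\psi(x)=\max\{f(y):y\text{ is in the bad cluster of }x\}.
\end{equation}
Then $\psi\ge f$ has finite support. For finite $W\subseteq V$, let $\cL_W(S)$ be the law of $(T(S,y))_{y\notin W}$.

\begin{proposition}\label{prop:deform}
There is $C$, depending only on $b$ and $\eta$, such that
\[
\sD\big(\cL_W(S),\cL_W(S')\big)\le\EE\min\{2,\,CM^4\cE(\psi)^2\}+2\,\PP(\supp\psi\not\subseteq W).
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of arcs $e=(x,y)$ with $\psi(x)\ne\psi(y)$. It is finite, its arcs are good, and none of them lies inside $\Lambda$. Condition on which arcs are bad, and on all weights outside $\Gamma$. This fixes $\psi$ and $M$, and leaves the weights in $\Gamma$ independent with law $\nu_0$. Put $a_e=M|\psi(x)-\psi(y)|$, so that $\sum_ea_e^2=2M^2\cE(\psi)$.

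By convexity and \eqref{eq:DTV}, it suffices to bound the conditional divergence by $C(\sum_ea_e^2)^2$ when $\supp\psi\subseteq W$. We may assume that $a:=\max_ea_e<\eta/3$, as otherwise the bound holds for large $C$.

Write $S_1=S$ and $S_2=S'$, and define
\[
\varphi_1=M(1-\psi),\qquad\varphi_2=M\psi,\qquad h_i=T(S_i,\cdot)+\varphi_i,\qquad h=\min\{h_1,h_2\}.
\]
For each arc $e=(x,y)$, set $\omega'_e=\omega_e+\delta_e$, where
\begin{equation}\label{eq:delta}
\delta_e=\min_{i=1,2}\{h_i(x)+\varphi_i(y)-\varphi_i(x)\}-h(x).
\end{equation}
Then $|\delta_e|\le a_e$. So $\omega'=\omega$ outside $\Gamma$, and all new weights are positive. Let $T'$ denote passage times for $\omega'$.

\begin{claim}\label{cl:exact}
We have $T'(S,y)=T(S',y)$ for all $y\notin\supp\psi$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:exact}]
We first show that $T'(S,\cdot)=h$. On $S$ we have $h=0$. For $y\notin S$, \eqref{eq:delta} gives
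\[
\min_{x\sim y}\{h(x)+\omega'_{(x,y)}\}=\min_{i=1,2}\Big\{\varphi_i(y)+\min_{x\sim y}\big(T(S_i,x)+\omega_{(x,y)}\big)\Big\}.
\]
If $y\notin S'$, the $i$th term on the right is $h_i(y)$. If $y\in S'$, the first term is $h_1(y)=T(S,y)\le M$, while the second term and $h_2(y)$ are both at least $M$. In either case the right-hand side equals $h(y)$.

Induction along paths now gives $h\le T'(S,\cdot)$. Conversely, start at $y$ and repeatedly move to a minimising neighbour. Since $h$ strictly decreases and has finite sublevel sets, we reach $S$. The reversed path has $\omega'$-weight $h(y)$. Thus $T'(S,\cdot)=h$.

Finally, if $\psi(y)=0$ then $h_2(y)=T(S',y)\le M+T(S,y)=h_1(y)$, because any two vertices of $\Lambda$ are joined by a directed path of weight at most $M$.
\end{proof}

\begin{claim}\label{cl:rule}
The weights $(\omega'_e)_{e\in\Gamma}$ are obtained from $(\omega_e)_{e\in\Gamma}$ by a rule with bounds $(a_e)$.
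\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:rule}]
List the arcs $(x,y)\in\Gamma$ in increasing order of $h(x)$, breaking ties by a fixed order. Let $F\ne\Gamma$ be an initial segment, and put $t=\min\{h(x):(x,y)\in\Gamma\setminus F\}$. Define $h_i^F$ and $h^F$ like $h_i$ and $h$, but with the arcs of $\Gamma\setminus F$ deleted. These functions are determined by $F$ and the weights on $F$, and $h_i^F\ge h_i$.

Along a geodesic from $S_i$, the function $h_i$ increases by $\omega_e+\varphi_i(y)-\varphi_i(x)$ across the arc $e=(x,y)$. This increment is positive, and it is at least $\eta-a$ if $e\in\Gamma$. So a geodesic to a vertex $z$ with $h_i(z)<t+\eta-a$ uses no arc of $\Gamma\setminus F$. Therefore
\[
\min\{h_i,\,t+\eta-a\}=\min\{h_i^F,\,t+\eta-a\}\qquad(i=1,2).
\]
It follows that the next arc $e=(x,y)$ is the one in $\Gamma\setminus F$ that minimises $h^F(x)$, with the same tie-breaking, and that $t=h^F(x)$. By \eqref{eq:delta}, its shift depends on $h_i(x)$ only through $\min\{h_i(x),t+2a\}$. Since $2a<\eta-a$, the shift is also determined by the weights on $F$.
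\end{proof}

By Claim~\ref{cl:rule} and Lemma~\ref{lem:shift}, the conditional divergence between $T(S,\cdot)$ and $T'(S,\cdot)$ is at most $C(\sum_ea_e^2)^2$. By Claim~\ref{cl:exact}, the latter field equals $T(S',\cdot)$ outside $W$.
\end{proof}

Next we pass from fields to clusters. Let $P_n^S$ be the law of $A_n(S)$, and suppose that $W\supseteq S\cup S'$. If $W\subseteq A_n(S)$, then $A_n(S)$ consists of $W$ and the $n-|W|$ earliest vertices outside $W$. So the triangle inequality and \eqref{eq:DTV} give
\begin{equation}\label{eq:cluster}
\sD(P_n^S,P_n^{S'})^{1/4}\le\sD\big(\cL_W(S),\cL_W(S')\big)^{1/4}+\sum_{i=1,2}\big(2\,\PP(W\not\subseteq A_n(S_i))\big)^{1/4}.
\end{equation}
The same inequality holds with $I_t$ in place of $A_n$.

\begin{lemma}\label{lem:crit}
Let $f_j:V\to[0,1]$ be finitely supported functions such that each vertex $x$ has $f_j(x)=1$ for all large $j$. Define $\psi_j$ by \eqref{eq:psi}. If $\cE(\psi_j)\to0$ in probability, then the process is forgetful and amnesiac.
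\end{lemma}

\begin{proof}
Fix $S,S'$ and $\Lambda$. For large $j$, apply Proposition~\ref{prop:deform} with $f=f_j$ and insert the result in \eqref{eq:cluster}. Let $n\to\infty$ (or $t\to\infty$), then $W\uparrow V$, and then $j\to\infty$. All terms tend to $0$, so the process is forgetful by \eqref{eq:DTV}.

Now let $\Phi$ make $K$ guesses. For any distinct vertices $v_1,\dots,v_m$,
\begin{equation}\label{eq:guess}
\sum_{i=1}^m\PP_{v_i}(v_i\in\Phi(A_n))\le K+\sum_{i=1}^m\|P_n^{\{v_i\}}-P_n^{\{v_1\}}\|=K+o(1).
\end{equation}
Since $m$ is arbitrary, the process is amnesiac.
\end{proof}

It remains to control the energy. For a self-avoiding path $\gamma=(x_0,\dots,x_k)$ with $k\ge1$, let $J_\gamma$ indicate that all its edges after the first are bad.

\begin{lemma}\label{lem:energy}
We have $\cE(\psi)\le\sum_\gamma J_\gamma\,(f(x_k)-f(x_0))^2$. If the degrees are at most $\Delta$ and $p=1/(8\Delta^2)$, then bad clusters are almost surely finite and $\|\cE(\psi)\|_{L^2}\le24\,\cE(f)$.
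\end{lemma}

\begin{proof}
Suppose that $x_0\sim x_1$ and $\psi(x_1)>\psi(x_0)$. Then $x_0$ is not in the bad cluster of $x_1$. Continue from $x_1$ inside this cluster to a vertex $x_k$ with $f(x_k)=\psi(x_1)$. The resulting path has $J_\gamma=1$ and $\psi(x_1)-\psi(x_0)\le f(x_k)-f(x_0)$. Different edges give different paths, which proves the first statement.

For the second, each edge is bad with probability at most $(2\Delta)^{-2}$. So a given vertex starts a bad self-avoiding path of $k$ steps with probability at most $2^{-k}$, and $\|J_\gamma\|_{L^2}\le(2\Delta)^{1-k}$. Each edge lies on at most $2k\Delta^{k-1}$ paths with $k$ steps. The Minkowski and Cauchy--Schwarz inequalities now give
\[
\|\cE(\psi)\|_{L^2}\le\sum_{k\ge1}(2\Delta)^{1-k}\cdot k\cdot2k\Delta^{k-1}\,\cE(f)=24\,\cE(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
In a recurrent graph, the effective conductance from any finite set to infinity is zero. By Dirichlet's principle~\cite[Chapter~2]{LP}, there are finitely supported $f_j:V\to[0,1]$ with $\cE(f_j)\le1/j$ and $f_j=1$ within distance $j$ of a fixed vertex. Apply Lemmas~\ref{lem:energy} and~\ref{lem:crit}.
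\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rgg}(i)]
Choose $p$ with $2p\lambda\pi\le1/2$. The path count following \eqref{eq:speed} shows that bad clusters are almost surely finite. Using logarithmic cutoffs, choose compactly supported Lipschitz functions $f_j:\RR^2\to[0,1]$ with $f_j=1$ on $B(j)$ and $\int|\nabla f_j|^2\le2^{-j}$. We have $\int(f_j(x+y)-f_j(x))^2\,dx\le|y|^22^{-j}$ for every $y$. So Lemma~\ref{lem:energy} and the Mecke formula give
\[
\EE\,\cE(\psi_j)\le\sum_{k\ge1}(2p)^{k-1}\lambda(\lambda\pi)^kk^22^{-j}\le C2^{-j},
\]
where the expectation includes the graph. Hence $\cE(\psi_j)\to0$ almost surely, and Lemma~\ref{lem:crit} applies to almost every graph.

For the last assertion, choose $z_1,\dots,z_m$ so far apart that the vertices $q(z_i)$ are distinct with probability at least $1-1/m$. Averaging \eqref{eq:guess} over the graph gives $\sum_i\PP_{z_i}(q(z_i)\in\Phi(A_n))\le K+1+o(1)$. Again $m$ is arbitrary.
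\end{proof}

\subsection{Localisation in high dimensions}

We now assume the hypotheses of Theorem~\ref{thm:crit}, and return to undirected exponential weights. Fix $\alpha$ with $\chi<\alpha<\frac{d-1}{d+3}$, and put $\zeta=(1-\alpha)/2$. Then
\begin{equation}\label{eq:exp}
2\alpha<(d-1)\zeta\qquad\text{and}\qquad\alpha<1-\zeta.
\end{equation}
Fix $\kappa$ such that the set $U$ of $\kappa$-round vectors has positive measure, and let $\sigma$ be the uniform probability measure on $U$. The set $U$ is closed, and like $\mu$ it is invariant under signed permutations of the coordinates.

For large $R$ and $a\in\RR^d$, let $\tau_R$ be the uniform probability measure on $B(R^{1-\zeta})$, and define the vector
\begin{equation}\label{eq:F}
F_R(a)=\iint u\,T(0,a+Ru+\xi)\,d\sigma(u)\,d\tau_R(\xi).
\end{equation}
Lemmas~\ref{lem:geom} and~\ref{lem:straight} show that the relevant geodesics are straight at all scales. Lemma~\ref{lem:infl} and Proposition~\ref{prop:var} deduce that $F_R(0)$ is bounded in $L^2$. Lemma~\ref{lem:move} shows that $F_R(a)-F_R(0)$ is asymptotically proportional to $a$, which leads to the estimator. We begin with a uniform version of \eqref{eq:chi}, proved in Appendix~\ref{app}.

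\begin{lemma}\label{lem:reg}
Fix an integer $\rho_0\ge1$, and let $\rho$ be the least integer $\rho\ge\rho_0$ such that
\begin{equation}\label{eq:reg}
|T(x,y)-\mu(x-y)|\le\max\{\rho,|x|,|y|\}^\alpha\qquad\text{for all }x,y\in\RR^d.
\end{equation}
Then $\rho$ has finite moments of all orders.
\end{lemma}

We take $\rho_0$ large in terms of $\mu$ and $\alpha$. Applying \eqref{eq:reg} to $T(x,q(x))=0$ then gives
\begin{equation}\label{eq:q}
|q(x)-x|\le\tfrac12\max\{\rho,|x|\}.
\end{equation}
If a vertex $y$ lies on a geodesic from $q(0)$ to $q(x)$, then $T(0,y)+T(y,x)=T(0,x)$. So for some constant $C_1\ge1$, with $m=\max\{\rho,|x|\}$,
\begin{equation}\label{eq:excess}
|y|\le C_1m\qquad\text{and}\qquad\mu(y)+\mu(x-y)-\mu(x)\le3(C_1m)^\alpha.
\end{equation}
Given $u\in U$, write $\theta(x)=|\hat x-u|$ and $g=\mu-\ell_u$. The function $g$ is non-negative, convex and positively homogeneous, and $g(u)=0$.

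\begin{lemma}\label{lem:geom}
For $x\ne0$, every subgradient of $g$ at $x$ has norm at most $4\kappa\theta(x)$. Moreover, for $x,y\ne0$,
\[
\theta(y)\le4\kappa^2\theta(x)+\Big(\kappa\,\frac{\mu(y)+\mu(x-y)-\mu(x)}{|y|}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $|w-u|^2=(|w|-1)^2+|w||\hat w-u|^2$, \eqref{eq:round} gives $g(w)\le\kappa|w-u|^2$ for all $w$. By homogeneity, a subgradient $\ell$ at $x$ satisfies $\ell\le g$ and $\ell(x)=g(x)\ge0$. So for any unit vector $e$ and $s>0$,
\[
s\,\ell(e)\le\ell(\hat x+se)\le g(\hat x+se)\le\kappa(\theta(x)+s)^2.
\]
Letting $s\downarrow\theta(x)$ proves the first statement. As $\ell(u)\le g(u)=0$, we get $\ell(\hat y)\le4\kappa\theta(x)\theta(y)$. Therefore
\begin{align*}
\mu(y)+\mu(x-y)-\mu(x)&=g(y)+g(x-y)-g(x)\\
&\ge g(y)-\ell(y)\ge|y|\big(\kappa^{-1}\theta(y)^2-4\kappa\theta(x)\theta(y)\big).
\end{align*}
Solving this quadratic inequality for $\theta(y)$ gives the second statement.
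\end{proof}

\begin{lemma}\label{lem:straight}
There is a constant $C_2$ with the following property. Let $u\in U$ and $\theta(x)\le4|x|^{-\zeta}$. Then every vertex $y$ with $|y|>C_1\rho$ on a geodesic from $q(0)$ to $q(x)$ satisfies $\theta(y)\le C_2|y|^{-\zeta}$.
\end{lemma}

\begin{proof}
If there is such a vertex, then $|x|>\rho$ by \eqref{eq:excess}. Fix $L\ge2$ with $L^\zeta\ge8\kappa^2$. We use downward induction on $|y|$.

If $|y|\ge|x|/(2L)$, then $|y|$ and $|x|$ are comparable by \eqref{eq:excess}. Lemma~\ref{lem:geom} and \eqref{eq:excess} give $\theta(y)\le C|y|^{-\zeta}$, with $C$ independent of $C_2$.

Otherwise $|q(x)|\ge|x|/2>L|y|$ by \eqref{eq:q}. Edges have length at most $1$, so the geodesic has a vertex $w$ after $y$ with $L|y|\le|w|\le2L|y|$. Now $y$ lies on a geodesic from $q(0)$ to $w$. By Lemma~\ref{lem:geom}, \eqref{eq:excess} and the induction hypothesis,
\[
\theta(y)\le4\kappa^2C_2(L|y|)^{-\zeta}+C|y|^{-\zeta}\le(C_2/2+C)|y|^{-\zeta},
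\]
again with $C$ independent of $C_2$. So any sufficiently large $C_2$ works.
\end{proof}

We next partition $\RR^d$ into \emph{blocks}. The ball $B(1)$ is a block of scale $1$. For $r=1,2,4,\dots$, cut the shell $B(2r)\setminus B(r)$ into at most $Cr^{(d-1)\zeta}$ blocks of scale $r$, so that for each block $Q$ the set $\hat Q=\{\hat w:w\in Q\}$ has diameter at most $r^{-\zeta}$.

To generate the weights, give each lattice point or Poisson point an independent sequence of exponential marks. Its $j$th mark is the weight of the edge to its $j$th lexicographically larger neighbour. The marked points in different blocks are independent.

Fix a block $Q$ of scale $r$, resample the marked points in it, and use tildes for the new configuration. Let $Q^+$ be the closed $1$-neighbourhood of $Q$. A path whose vertices avoid $Q^+$ is present, with the same weight, in both configurations. On $\gG^d$ the resampling may change the infinite component, and hence the map $q$, so the next proof keeps track of this. Put $\rho_*=\max\{\rho,\tilde\rho\}$.

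\begin{lemma}\label{lem:infl}
The following statements hold almost surely.
\begin{enumerate}
\item For all $x$, we have $|T(0,x)-\tilde T(0,x)|\le C\max\{r,\rho_*\}^\alpha$.
\item Suppose that $r\ge4C_1\rho_*$, that $u\in U$ is at distance more than $(2C_2+2)r^{-\zeta}$ from $\hat Q$, and that $\theta(x)\le4|x|^{-\zeta}$. Then $T(0,x)=\tilde T(0,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m=\max\{r,\rho_*\}$, so that $Q^+\subseteq B(4m)$, and let $C_3\ge4$ be a large constant. If $|w|\ge C_3m$, then a geodesic from $q(w)$ to $q(2w)$ avoids $B(4m)$. Indeed, if it had a vertex $y$ in this ball, then $T(y,2w)\le T(w,2w)$ and \eqref{eq:reg} would give $\mu(w)\le\mu(y)+2(2|w|)^\alpha$, which is false for large $C_3$.

Apply this to $w=v,2v,4v,\dots$, where $v$ is a vertex of the infinite component with $|v|\ge C_3m$. We see that $v$ is joined to infinity outside $Q^+$, so it also belongs to the new infinite component. By symmetry, the two infinite components have the same vertices outside $B(C_3m)$. By \eqref{eq:q}, $q(x)=\tilde q(x)$ whenever $|x|\ge2C_3m$.

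If $|x|\le4C_3m$, the result follows directly from \eqref{eq:reg}. Otherwise, take a geodesic from $q(0)$ to $q(x)$, and let $y$ be the vertex following its last visit to $B(C_3m)$. The part from $y$ onwards survives the resampling, and $|y|\le C_3m+1$. So by \eqref{eq:reg},
\[
\tilde T(0,x)\le\tilde T(0,y)+T(y,x)\le T(0,y)+Cm^\alpha+T(y,x)=T(0,x)+Cm^\alpha.
\]
The reverse inequality follows by symmetry.

(ii) Each $y\in Q^+$ has $|y|\ge r/2>C_1\rho_*$, and $\hat y$ is within $2/r$ of $\hat Q$. Hence $\theta(y)>2C_2r^{-\zeta}\ge C_2|y|^{-\zeta}$. By Lemma~\ref{lem:straight}, the geodesics from $q(0)$ to $q(x)$, and to $q(su)$ for all $s>0$, avoid $Q^+$. They therefore survive the resampling, and show that $q(0)$ and $q(x)$ belong to the new infinite component. The same holds with the configurations exchanged, so $q(0)=\tilde q(0)$ and $q(x)=\tilde q(x)$. A geodesic between these vertices in either configuration is also a path in the other, so the passage times agree.
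\end{proof}

\begin{proposition}\label{prop:var}
We have $\EE|F_R(0)|^2\le C$ for all large $R$, with $C$ independent of $R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reg}, $F_R(0)$ is square integrable. Its mean is zero, because $T(0,x)$ and $T(0,-x)$ have the same law for almost every $x$, and $\sigma$ and $\tau_R$ are symmetric.

Each point $x=Ru+\xi$ in \eqref{eq:F} has $\theta(x)\le2R^{-\zeta}\le4|x|^{-\zeta}$. Resample a block $Q$ of scale $r$. If $r\ge4C_1\rho_*$, then by Lemma~\ref{lem:infl} the integrand changes by at most $Cr^\alpha$, and it changes only for a set of $u$ with $\sigma$-measure at most $Cr^{-(d-1)\zeta}$. If $r<4C_1\rho_*$, the integrand changes by at most $C\rho_*^\alpha$. Since $\rho_*$ has all moments, with bounds that do not depend on $Q$,
\[
\EE|F_R(0)-\tilde F_R(0)|^2\le Cr^{2\alpha-2(d-1)\zeta}+C\,\EE\big[\rho_*^{2\alpha};\,4C_1\rho_*>r\big]\le Cr^{2\alpha-2(d-1)\zeta}.
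\]
There are at most $Cr^{(d-1)\zeta}$ blocks of scale $r$. The Efron--Stein inequality, applied to each coordinate, gives
\[
\EE|F_R(0)|^2\le C\sum_{r=1,2,4,\dots}r^{2\alpha-(d-1)\zeta},
\]
and this sum converges by \eqref{eq:exp}.
\end{proof}

\begin{lemma}\label{lem:move}
Let $c_*=d^{-1}\int\mu\,d\sigma>0$. Almost surely, for every $a\in\RR^d$, we have $F_R(a)-F_R(0)\to c_*a$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Write $T(0,\cdot)=\mu+(T(0,\cdot)-\mu)$. For large $R$, the second term is at most $(3R)^\alpha$ in absolute value on $B(3R)$. The measure $\tau_R$ is within $C|a|R^{\zeta-1}$ of its translate by $a$ in total variation. So this term contributes $O(|a|R^{\alpha+\zeta-1})$ to the difference, which tends to $0$ by \eqref{eq:exp}.

For the first term, take $x=Ru+\xi$. By convexity and Lemma~\ref{lem:geom},
\[
|\mu(x+a)-\mu(x)-\ell_u(a)|=|g(x+a)-g(x)|\le4\kappa|a|\max\{\theta(x),\theta(x+a)\},
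\]
which tends to $0$ uniformly in $u$ and $\xi$. The limit is therefore $\int u\,\ell_u(a)\,d\sigma(u)$. As $\ell_u=\nabla\mu(u)$, this linear function of $a$ commutes with all signed permutations, so it is a multiple of the identity. Its trace is $\int\ell_u(u)\,d\sigma=dc_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Given a cluster $A$ with $n$ vertices, let $a$ be its lexicographically first vertex. Sample new exponential weights, and let $T^*(x)$ be the resulting passage time from $A$ to $q(x)$. Put
\[
Z_R=a-\frac1{c_*}\iint u\,T^*(a+Ru+\xi)\,d\sigma(u)\,d\tau_R(\xi).
\]
Let $\Phi(A)$ be the vertex of $A$ nearest to $Z_R$, where $R=R(n)$ is chosen below. This estimator commutes with translations, so we may take $z=0$.

Let $t_n$ be the time at which the $n$th vertex is reached. By the lack of memory of the exponential law, $(\gH,A_n,T^*)$ has the same law as $(\gH,A_n,(T(0,\cdot)-t_n)_+)$, and we identify the two. For fixed $n$ and all sufficiently large $R$, the vertices $q(a+Ru+\xi)$ lie outside $A_n$, by \eqref{eq:q}. Since $\int u\,d\sigma=0$, the constant $t_n$ then cancels, and $Z_R=a-F_R(a)/c_*$. Lemma~\ref{lem:move} gives
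\[
Z_R+F_R(0)/c_*\to0\qquad\text{almost surely as }R\to\infty.
\]
Choose $R(n)$ so large that this vector has norm at most $1/8$ with probability at least $1-n^{-2}$. By Proposition~\ref{prop:var}, $\PP(|Z_R|>r/4)\le Cr^{-2}$ for $1\le r\le n$.

The source belongs to $A_n$, so $|\Phi(A_n)-q(0)|\le2|Z_R|+2|q(0)|$, and $|q(0)|\le\rho$ by \eqref{eq:q}. This proves \eqref{eq:loc} for $1\le r\le n$. It is trivial for $r<1$, and also for $r>n$, since $A_n$ has diameter at most $n$. The last sentence of the theorem follows because $\frac12<\frac{d-1}{d+3}$ for $d\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rgg}(ii)]
On $\gG^d$, the fluctuation exponent is at most $1/2$ and $\mu(x)=c|x|$ (see Appendix~\ref{app}). With $\ell_u(w)=c\,u\cdot w$, we have $\mu(w)-\ell_u(w)=c|w-u|^2/2$ on the unit sphere. So the limit shape is curved, and Theorem~\ref{thm:crit} applies.
\end{proof}

To obtain the confidence sets mentioned after \eqref{eq:loc}, take $r=C\varepsilon^{-1/2}$ and output the $K=C'r^d$ vertices nearest to $\Phi(A_n)$, where $C,C'$ are large. They include the source unless $|\Phi(A_n)-q(z)|>r$, or $|q(z)-z|>r$, or more than $K$ vertices lie within $3r$ of $z$. Each of these events has probability $O(r^{-2})$. A uniform choice from the set for $\varepsilon=1/2$ succeeds with constant probability.

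\section{Proofs of the further results}\label{sec:further}

\subsection{A rate in the plane}

Here we use the fourth power in the definition of $\sD$, which allows an appeal to Morrey's inequality in two dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We may assume that $n$ is large. Write $P_v$ for the law of $A_n$ under $\PP_v$. We first show that
\begin{equation}\label{eq:adj}
\sD(P_u,P_v)\le C(\log n)^{-2}\qquad\text{whenever }u\sim v.
\end{equation}
Take $u=0$, $\Lambda=\{u,v\}$, $R=\lfloor n^{1/10}\rfloor$ and $W=[-2R,2R]^2\cap\ZZ^2$. Let $f(x)$ be $\log(R/|x|)/\log R$, truncated to $[0,1]$, so that $\cE(f)\le C/\log n$. Choose $p$ as in Lemma~\ref{lem:energy}.

The function $\psi$ equals $1$ on every bad cluster meeting $\Lambda$, so it does not depend on the edge $uv$. It is therefore independent of $M$, and Lemma~\ref{lem:energy} gives $\EE[M^4\cE(\psi)^2]\le C(\log n)^{-2}$. Also $\PP(\supp\psi\not\subseteq W)\le CR^22^{-R}$.

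By Markov's inequality, the total weight inside $W$ is at most $R^3$ with probability $1-O(1/R)$, and then $W\subseteq I_{R^3}$ for either source. By \eqref{eq:speed}, $|I_{R^3}|\le CR^6\le n$ with probability $1-O(1/R)$. Thus $\PP(W\not\subseteq A_n)=O(1/R)$ for either source. Now \eqref{eq:adj} follows from Proposition~\ref{prop:deform} and \eqref{eq:cluster}.

Let $Q$ be an $L\times L$ box with $L=\lceil\sqrt{\log n}\,\rceil$. Morrey's embedding $W^{1,4}\subseteq L^\infty$ on the unit square, applied to a piecewise linear interpolation, shows that every $\phi:Q\to\RR$ satisfies
\[
\max_Q\phi^4\le CL^{-2}\sum_{v\in Q}\phi(v)^4+CL^2\sum_{u,v\in Q,\ u\sim v}(\phi(u)-\phi(v))^4.
\]
Apply this to $\phi(v)=P_v(A)^{1/4}$, and sum over all sets $A$. By \eqref{eq:adj},
\[
\sum_{v\in Q}\PP_v(v\in\Phi(A_n))\le K\sum_A\max_{v\in Q}P_v(A)\le CK\Big(1+\frac{L^4}{(\log n)^2}\Big)\le CK.
\]
Dividing by $|Q|\ge\log n$ completes the proof.
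\end{proof}

\subsection{Trees}

On a transient tree, a flow of finite energy plays the role of the average \eqref{eq:F}.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The recurrent case is contained in Theorem~\ref{thm:rec}. A transient tree carries a unit flow of finite energy, directed away from a root~\cite[Chapter~2]{LP}. Let $j(x)$ be the flow into $x$. The flow cannot be supported on a single ray, so there are siblings $u,v$ with $j(u),j(v)>0$. Let $V_N(u)$ be the set of descendants of $u$ at distance $N$, and define $V_N(v)$ similarly. For a source $s$, put
\[
F_N^s=\sum_{x\in V_N(u)}\frac{j(x)}{j(u)}T(s,x)-\sum_{x\in V_N(v)}\frac{j(x)}{j(v)}T(s,x).
\]
Then $F_N^u=Z_N-T(u,v)$ and $F_N^v=Z_N+T(u,v)$, where $Z_N$ is a linear combination of the weights in the first $N$ levels below $u$ and $v$. Each level contributes mean zero, and the variance of $Z_N$ is bounded because the energy is finite. So $Z_N$ converges almost surely and in $L^2$ to some $Z$. The laws of $Z-T(u,v)$ and $Z+T(u,v)$ have different means, so they are at total variation distance $c>0$.

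The coefficients in $F_N^s$ sum to zero, and for $N>n$ they involve only vertices outside $A_n$. As in the proof of Theorem~\ref{thm:crit}, we can therefore sample $\lim_NF_N^s$ from $A_n$, without knowing $s\in\{u,v\}$, by simulating the future. Hence $\|P_n^{\{u\}}-P_n^{\{v\}}\|\ge c$ for every $n$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Our results leave the dimensions $3,4,5$ open, and for $\ZZ^d$ with $d\ge6$ they depend on curvature.

\begin{question}
Is the Eden model on $\ZZ^d$, or on $\gG^d$, localisable for every $d\ge3$?
\end{question}

We expect so. The thresholds in Theorem~\ref{thm:crit} for $d=3,4,5$ are $1/3$, $3/7$ and $1/2$, while simulations of KPZ growth suggest $\chi\approx0.24$ for $d=3$~\cite{KO}, and smaller values are expected for larger $d$. For recent work on fluctuations in rotationally invariant models, see~\cite{BSS,AB}. For $d=2$, Theorems~\ref{thm:rec} and~\ref{thm:crit} together show that a curved limit shape forces $\chi\ge1/5$, in agreement with the bound of Newman and Piza~\cite{NP}.

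Theorem~\ref{thm:rate} is probably far from sharp. Heuristically, a planar cluster of radius $t$ has $t^{1/3}$ roughly independent boundary arcs, each displaced by about $t^{1/3}$. This would leave an uncertainty of $t^{1/6}$ in each coordinate of the source.

\begin{question}
Is the best success probability with one guess on $\ZZ^2$ equal to $n^{-1/6+o(1)}$?
\end{question}

Finally, some regularity of $\nu$ is needed in Theorem~\ref{thm:rec}. Suppose that the weights on $\ZZ^2$ are at least $1$, and equal $1$ with probability above the threshold for oriented percolation, as in the flat-edge example of Durrett and Liggett~\cite{DL}. By Harris's inequality, with positive probability the source starts an infinite oriented path of unit weights in each quadrant. On this event it is the centre of the smallest $\ell^1$-ball containing $I_t$, for every $t$. We do not know whether Theorem~\ref{thm:rec} holds for every law without atoms.

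\appendix

\section{Estimates for passage times}\label{app}

Consider exponential weights on $\ZZ^d$ or $\gG^d$, with $d\ge2$. There are constants $C,c>0$ such that, for large $|x|$,
\begin{align}
\PP\big(|T(0,x)-\EE T(0,x)|>s|x|^{1/2}\big)&\le Ce^{-cs}\qquad(C\log|x|\le s\le c|x|^{1/2}),\label{eq:A1}\\
|\EE T(0,x)-\mu(x)|&\le C|x|^{1/2}\log|x|,\label{eq:A2}\\
\PP\Big(\sup_{|w|\le cs}T(0,w)>s\Big)&\le Ce^{-cs}\qquad(s\ge1).\label{eq:A3}
\end{align}
On $\ZZ^d$, \eqref{eq:A1} is due to Kesten~\cite{Kes} and Talagrand~\cite{Tal}, and \eqref{eq:A2} to Alexander~\cite{Ale}; see also~\cite[Chapter~3]{ADH}. The bound \eqref{eq:A3} follows there from a Chernoff bound along a fixed lattice path to each vertex. On $\gG^d$, the three bounds follow respectively from Theorem~1.2, Theorem~1.3 and Lemma~2.6 of de Lima and Valesin~\cite{dLV}. Their Theorem~1.3 also shows that $\mu$ is a positive multiple of the Euclidean norm. Together, \eqref{eq:A1} and \eqref{eq:A2} give \eqref{eq:chi} with $\chi=1/2$.

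\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Fix $\alpha'\in(\chi,\alpha)$ and let $r$ be a large integer. By \eqref{eq:chi}, \eqref{eq:A3}, translation invariance and a union bound, the following hold with probability $1-O(r^{-k})$ for every $k$:
\begin{enumerate}
\item $T(x,w)\le r^{\alpha'}$ for all $x\in\ZZ^d\cap B(2r)$ and all $w\in\RR^d$ with $|w-x|\le cr^{\alpha'}$;
\item $|T(x,y)-\mu(x-y)|\le(4r)^{\alpha'}$ for all $x,y\in\ZZ^d\cap B(2r)$ with $|x-y|\ge cr^{\alpha'}$.
\end{enumerate}
On this event, approximating by lattice points and using the triangle inequality gives
\[
|T(x,y)-\mu(x-y)|\le Cr^{\alpha'}\le(r-1)^\alpha\qquad\text{for all }x,y\in B(r).
\]
If this holds for every integer $r>m$, where $m\ge\rho_0$ is an integer, then $\rho\le m$. Summing over $r$ shows that $\PP(\rho>m)=O(m^{-k})$ for every $k$.
\end{proof}

\end{document}
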